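\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\capa}{\operatorname{cap}}

\begin{document}

\title[Optimal sets for the Laplacian with a drift]{An elementary existence proof for optimal sets of the Dirichlet-Laplacian with a drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Dirichlet eigenvalues $\lambda_k$ of the operator $-\Delta-x\cdot\nabla$. Brandolini, Chiacchio, Henrot and Trombetti showed that, for all $c>0$ and $k\in\N$, the infimum
$$
\inf\left\{\lambda_k(\Omega):\ \Omega\subset\R^N \mbox{ quasi-open},\ \int_\Omega e^{|x|^2/2}dx\le c\right\}
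$$
is attained. We give a short proof in which no eigenfunction appears and no differential equation is solved. Besides the facts needed to define the problem, its main ingredients are one integration by parts, Plancherel's identity and one weakly convergent subsequence.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$ and $dm_N=e^{|x|^2/2}dx$. This note concerns the problem
\begin{equation}\label{problem}
\left\{
\begin{array}{ll}
-\Delta u-x\cdot\nabla u=\lambda u & \mbox{in } \Omega\\
u=0 & \mbox{on } \partial\Omega,
\end{array}
\right.
\end{equation}
where $\Omega\subset\R^N$ is quasi-open. Its $k$-th eigenvalue, counted with multiplicity, is
\begin{equation}\label{minmax}
\lambda_k(\Omega)=\inf_{\substack{V\subset H_0^1(\Omega;m_N)\\ \dim V=k}}\ \max_{v\in V\setminus\{0\}}\frac{\int_{\R^N}|\nabla v|^2dm_N}{\int_{\R^N}v^2dm_N},
\end{equation}
with $\inf\emptyset=+\infty$ (see Section \ref{sec2} for the definitions). We give a new proof of the following result of Brandolini, Chiacchio, Henrot and Trombetti \cite{BCHT}.

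\begin{theorem}\label{existence}
Let $c>0$ and $k\in\N$. Some quasi-open set $\hat\Omega\subset\R^N$ with $m_N(\hat\Omega)\le c$ satisfies
\begin{equation}\label{min}
\lambda_k(\hat\Omega)=\inf\{\lambda_k(\Omega):\ \Omega\subset\R^N\mbox{ quasi-open},\ m_N(\Omega)\le c\}.
\end{equation}
\end{theorem}

We first recall the earlier work. For the Laplacian with a Lebesgue measure constraint, existence is due to Buttazzo and Dal Maso \cite{BD} inside a bounded box, and to Bucur \cite{B1} and Mazzoleni and Pratelli \cite{MP} in $\R^N$. Buttazzo and Velichkov \cite{BV} treated metric spaces of finite measure. In \cite{BCHT}, as in \cite{BV}, the optimal set is the positivity set of a limit of torsion functions, and one has to show that the limits of the eigenfunctions vanish outside it. This step is carried out in \cite{BCHT} by means of a weighted isoperimetric inequality, rearrangements, a reverse H\"older inequality and a maximum principle on unbounded sets.

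In a box a more direct method is known, and it is the closest work to ours. One takes as optimal set the set where the limit eigenfunctions do not all vanish: see Bucur \cite[Theorem 2.1]{B2}, and \cite{BHP,LS} for $k=1$. Combined with the compact embedding theorem of Escobedo and Kavian \cite{EK}, this method also yields Theorem \ref{existence}. We have not seen the combination written down, but it is the simplest proof we can assemble from the literature. It relies on the spectral theorem on quasi-open sets, to produce the eigenfunctions, and on the compactness theorem of Rellich or of Kolmogorov and Riesz, to obtain the embedding.

Our proof keeps that choice of the optimal set, for which we claim no novelty, and needs neither of these two tools. Compared with that combination, the saving is therefore in the prerequisites and not in the strategy. We take orthonormal bases of almost optimal subspaces in \eqref{minmax} and pass to a weak limit (orthonormal test families also replace eigenfunctions in \cite{BV}). Since $e^{-|x|^2/2}\in L^2(\R^N;m_N)$, their Fourier transforms converge pointwise, and one explicit inequality turns this into strong convergence. The measure constraint then follows from Chebyshev's inequality. The moment bound \eqref{moment} used on the way goes back to \cite{EK}, and the use of the Fourier transform to prove compactness is classical (see for instance \cite{P}).

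Section \ref{sec2} contains the definitions and the inequality just mentioned. Theorem \ref{existence} is proved in Section \ref{sec3}.

\section{Some facts on the weighted Sobolev space}\label{sec2}

\subsection{Quasi-open sets}

We write $\|\cdot\|$ for the norm of $L^2(\R^N;m_N)$, for both scalar and vector functions. The Hilbert space $H^1(\R^N;m_N)$ is the closure of $C_0^\infty(\R^N)$ for the norm $(\|u\|^2+\|\nabla u\|^2)^{1/2}$. As the weight is at least $1$, it is continuously contained in $H^1(\R^N)$.

Let $\capa$ be the usual $H^1(\R^N)$-capacity. It is monotone and subadditive, and it dominates the outer Lebesgue measure. A set $\Omega$ is \emph{quasi-open} if for every $\varepsilon>0$ there is an open set $A\supset\Omega$ with $\capa(A\setminus\Omega)<\varepsilon$. A function is \emph{quasi-continuous} if for every $\varepsilon>0$ there is an open set $G$ with $\capa(G)<\varepsilon$ such that its restriction to $\R^N\setminus G$ is continuous. Every element of $H^1(\R^N)$ has a real-valued quasi-continuous representative, unique up to a set of zero capacity (see \cite[Chapter 3]{HP}). We always use such a representative, and for $\Omega$ quasi-open we set, as usual,
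$$
H_0^1(\Omega;m_N)=\left\{u\in H^1(\R^N;m_N):\ \capa\left(\{u\ne0\}\setminus\Omega\right)=0\right\}.
$$
In particular, the elements of this space vanish a.e. outside $\Omega$.

\subsection{A Fourier inequality and its consequence}

Let
\begin{equation}\label{fourier}
\mathcal Fu(\xi)=(2\pi)^{-N/2}\int_{\R^N}u\,e^{-ix\cdot\xi}dx=(2\pi)^{-N/2}\int_{\R^N}u\,e^{-ix\cdot\xi-|x|^2/2}dm_N .
\end{equation}
Since $\|e^{-|x|^2/2}\|^2=(2\pi)^{N/2}$, the Cauchy-Schwarz inequality shows that the integral converges absolutely for every $u\in L^2(\R^N;m_N)$ and that
\begin{equation}\label{bound}
|\mathcal Fu(\xi)|\le\|u\|,\qquad \xi\in\R^N.
\end{equation}

\begin{lemma}\label{ineq}
Let $R>0$ and $S=Re^{R^2/4}$. Every $u\in H^1(\R^N;m_N)$ satisfies
\begin{equation}\label{main}
\|u\|^2\le\frac5{R^2}\|\nabla u\|^2+e^{R^2/2}\int_{|\xi|<S}|\mathcal Fu|^2d\xi .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{bound} both sides are continuous on $H^1(\R^N;m_N)$, so we may assume $u\in C_0^\infty(\R^N)$. As $\diver(xe^{|x|^2/2})=(N+|x|^2)e^{|x|^2/2}$, an integration by parts gives
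$$
\|xu\|^2\le\int_{\R^N}(N+|x|^2)u^2dm_N=-2\int_{\R^N}u\,x\cdot\nabla u\,dm_N\le2\|xu\|\,\|\nabla u\|,
$$
whence
\begin{equation}\label{moment}
\|xu\|\le2\|\nabla u\|.
\end{equation}
Splitting the integral at $|x|=R$ and using \eqref{moment}, we get
$$
\|u\|^2\le\frac4{R^2}\|\nabla u\|^2+e^{R^2/2}\int_{\R^N}u^2dx.
$$
Plancherel's identity, with the integral split at $|\xi|=S$, gives
$$
\int_{\R^N}u^2dx\le\frac1{S^2}\int_{\R^N}|\nabla u|^2dx+\int_{|\xi|<S}|\mathcal Fu|^2d\xi .
$$
Since $dx\le dm_N$ and $e^{R^2/2}S^{-2}=R^{-2}$, the last two estimates yield \eqref{main}.
\end{proof}

\begin{proposition}\label{strong}
If $u_n\rightharpoonup u$ weakly in $H^1(\R^N;m_N)$, then $\|u_n-u\|\to0$.
\end{proposition}

\begin{proof}
We may assume $u=0$. Let $C$ bound $\|u_n\|$ and $\|\nabla u_n\|$ for all $n$. By \eqref{bound}, $v\mapsto\mathcal Fv(\xi)$ is a bounded linear functional for each $\xi$, so $\mathcal Fu_n\to0$ pointwise; moreover $|\mathcal Fu_n|\le C$. By dominated convergence, the last integral in \eqref{main}, written for $u_n$, tends to $0$. Hence $\limsup_n\|u_n\|^2\le5C^2/R^2$ for every $R>0$.
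\end{proof}

\begin{remark}\rm
The following standard facts are not used in the proof; they only confirm that our definitions match those of \cite{BCHT}. For $\Omega$ open, $H_0^1(\Omega;m_N)$ is the closure of $C_0^\infty(\Omega)$. Indeed, a cut-off reduces this to bounded sets, where the weight plays no role and \cite[Theorem 3.3.42]{HP} applies. For $\Omega$ quasi-open, $H_0^1(\Omega;m_N)$ is a closed subspace of $H^1(\R^N;m_N)$. It is compactly embedded in $L^2(\R^N;m_N)$ by Proposition \ref{strong}, so the numbers \eqref{minmax} are the eigenvalues of \eqref{problem} by the Courant-Fischer principle.
\end{remark}

\section{Proof of Theorem \ref{existence}}\label{sec3}

Call $\Lambda$ the infimum in \eqref{min}. It is finite, because a small ball $B$ is admissible and $C_0^\infty(B)$ has subspaces of dimension $k$.

By \eqref{minmax}, for each $n\in\N$ there are a quasi-open set $\Omega_n$ with $m_N(\Omega_n)\le c$ and a $k$-dimensional subspace of $H_0^1(\Omega_n;m_N)$ on which the Rayleigh quotient is at most $\Lambda+1/n$. Let $U_n=(u_n^1,\dots,u_n^k)$ be a basis of this subspace, orthonormal in $L^2(\R^N;m_N)$. Then
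\begin{equation}\label{frame}
\|a\cdot U_n\|^2=|a|^2,\qquad\|\nabla(a\cdot U_n)\|^2\le\left(\Lambda+\tfrac1n\right)|a|^2,\qquad a\in\R^k.
\end{equation}
Thus $U_n$ is bounded in the Hilbert space $H^1(\R^N;m_N)^k$, and along a subsequence it converges weakly to some $U=(u^1,\dots,u^k)$. Proposition \ref{strong} gives $\|U_n-U\|\to0$. By this and the weak lower semicontinuity of $v\mapsto\|\nabla v\|$, we can pass to the limit in \eqref{frame}:
\begin{equation}\label{limit}
\|a\cdot U\|^2=|a|^2,\qquad\|\nabla(a\cdot U)\|^2\le\Lambda|a|^2,\qquad a\in\R^k.
\end{equation}
Fix quasi-continuous representatives of $u^1,\dots,u^k$ and define
\begin{equation}\label{set}
\hat\Omega=\{x\in\R^N:\ U(x)\ne0\}.
\end{equation}
This set is admissible (see Proposition \ref{admissible} below), so $\lambda_k(\hat\Omega)\ge\Lambda$.

Each function $a\cdot U$ is quasi-continuous and vanishes at every point outside $\hat\Omega$. Therefore $V=\{a\cdot U:\ a\in\R^k\}$ is a subspace of $H_0^1(\hat\Omega;m_N)$. By \eqref{limit}, it has dimension $k$ and the Rayleigh quotient is at most $\Lambda$ on it. So \eqref{minmax} gives $\lambda_k(\hat\Omega)\le\Lambda$, and the theorem follows. \qed

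\begin{proposition}\label{admissible}
The set $\hat\Omega$ in \eqref{set} is quasi-open and $m_N(\hat\Omega)\le c$.
\end{proposition}

\begin{proof}
Let $\varepsilon>0$. By quasi-continuity of the $u^j$ and subadditivity, there is an open set $G$ with $\capa(G)<\varepsilon$ such that the restriction of $U$ to the closed set $\R^N\setminus G$ is continuous. The zero set of this restriction is closed, so its complement $A=\hat\Omega\cup G$ is open. As $A\setminus\hat\Omega\subset G$, the set $\hat\Omega$ is quasi-open.

Let now $t>0$. Since $U_n=0$ a.e. outside $\Omega_n$, the set $\{|U|>t\}$ is contained in $\Omega_n\cup\{|U-U_n|>t\}$ up to a null set. Chebyshev's inequality gives
$$
m_N(\{|U|>t\})\le c+t^{-2}\|U-U_n\|^2 .
$$
Letting $n\to\infty$ and then $t\to0^+$, we obtain $m_N(\hat\Omega)\le c$.
\end{proof}

\end{document}
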